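\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Dominating sets in graphs of minimum degree at least 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best possible upper bound on the ratio between the domination number and the order of a graph is known for minimum degree $1$, $2$ and $3$. We settle the next case: every graph of order $n$ and minimum degree at least~$4$ has a dominating set of size at most $\frac n3$. This bound is tight. It improves the bound $\frac{4n}{11}$ of Sohn and Yuan, and it proves a conjecture of Bujt\'as in a stronger form. The proof uses a cover by vertex-disjoint stars that is extremal for a weighted count of its short pieces.
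\end{abstract}

\section{Introduction}

A dominating set of a graph is a set of vertices such that every other vertex has a neighbour in it. Graphs in which all degrees are large have small dominating sets, and one of the oldest problems in domination theory is to quantify this for each value of the minimum degree. The exact answer was known only up to minimum degree~$3$, a case settled by Reed~\cite{R96} in 1996. In this paper we give the answer for minimum degree~$4$.

\medskip
\noindent\emph{Definitions.} Graphs are finite and simple, and $n$ is the order of the graph $G$ under consideration. We write $N(v)$ for the set of neighbours of $v$. A set $D$ \emph{dominates} the vertices that lie in $D$ or have a neighbour in $D$. The \emph{domination number} $\gamma(G)$ is the least size of a set dominating $V(G)$. A \emph{star} is a set of vertices with a distinguished member, its \emph{centre}, adjacent to all the other members.

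\medskip
\noindent\emph{Related work.} Ore~\cite{O62} proved $\gamma(G)\le\frac n2$ for minimum degree $\delta\ge1$. For $\delta\ge 2$ this is still attained by $C_4$, but connected graphs with $n\ge8$ satisfy $\gamma(G)\le\frac{2n}5$~\cite{MS89}. Reed~\cite{R96} introduced covers by vertex-disjoint paths to obtain the tight bound $\frac{3n}8$ for $\delta\ge3$. The bound $\frac{4n}{11}$ was then proved for $4$-regular graphs by Liu and Sun~\cite{LS04}, and for $\delta\ge4$ by Sohn and Yuan~\cite{SY09}. To our knowledge it has not been improved in either class.

The bound $\frac n3$ fails for infinitely many connected cubic graphs~\cite{KS05}. Cheng, Shen and Zhang~\cite{CSZ26} recently proved it for cubic graphs of girth at least~$6$, and Bujt\'as~\cite{B21} proved it for $\delta\ge5$. She suggested that it might be the sharp bound for $\delta\ge4$, and conjectured that it holds at least for all sufficiently large connected $4$-regular graphs~\cite[Conjecture~1]{B21}.

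\begin{question}[\cite{B21}]\label{q}
Does every graph of order $n$ and minimum degree at least~$4$ have a dominating set of size at most $\frac n3$?
\end{question}

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c}
 & previous upper bound & new upper bound & examples\\
\hline\hline
$\delta\ge4$ & $\frac4{11}$ \cite{SY09} & $\frac13$ (Thm.~\ref{thm:main}) & $\frac13$ (Prop.~\ref{prop:tight})\\
\hline
$4$-regular & $\frac4{11}$ \cite{LS04} & $\frac13$ (Thm.~\ref{thm:main}) & $\frac13$ (Prop.~\ref{prop:tight})
\end{tabular}
\caption{Bounds on the ratio $\gamma(G)/n$.}\label{tab}
\end{table}

\noindent\emph{Our results and structure of the paper.} We answer Question~\ref{q} in the affirmative in Section~\ref{sec:UB}, discuss tightness in Section~\ref{sec:cons}, and conclude in Section~\ref{sec:conclu}. See Table~\ref{tab} for a summary.

Our starting point is the form of Reed's technique that Balbuena, Foucaud and Hansberg~\cite{BFH15} used for locating-dominating sets and identifying codes. They choose a cover that optimizes a weighted count of certain short pieces, and they restrict the neighbours of these pieces by cutting and rejoining. We do this with stars in place of paths, and we reverse the direction of the optimization: we make the short pieces as numerous as possible.

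\section{The upper bound using vertex-disjoint star covers}\label{sec:UB}

Throughout this section, $G$ has minimum degree at least~$4$.

\subsection{Preliminary lemmas and definitions}

\begin{definition}
A \emph{cover} is a partition $\cS$ of $V(G)$ into exactly $\gamma(G)$ stars. Stars of order~$1$ and~$2$ are \emph{short}; we call them \emph{singles} and \emph{pairs}, and denote their sets by $\cT_1$ and $\cT_2$. We identify a single with its vertex. The two vertices of a pair are \emph{pair vertices} and are \emph{partners} of each other; either can serve as the centre. The union of the short stars is denoted by $U$.

The remaining stars are \emph{large}. Their centres are \emph{roots} and their other vertices are \emph{leaves}. A leaf is \emph{private} if it is adjacent to only one root.
\end{definition}

Every minimum dominating set is the set of centres of a cover. The \emph{deficit} and the \emph{surplus} of a cover $\cS$ are
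\[
d(\cS)=2|\cT_1|+|\cT_2|\qquad\text{and}\qquad s(\cS)=\sum_{X\in\cS}\max\{|X|-3,0\}.
\]
Summing $3-|X|$ over all stars gives
\begin{equation}\label{eq:ds}
d(\cS)-s(\cS)=3\gamma(G)-n.
\end{equation}

The plan is as follows. A single that takes over four neighbours becomes a star of surplus~$2$, and a pair that takes over two becomes a star of surplus~$1$. If all short stars could do this at once, we would get a cover $\cS'$ with $s(\cS')\ge d(\cS)$. For $\cS$ of maximum deficit, this gives $s(\cS')\ge d(\cS')$, and so $3\gamma(G)\le n$ by~\eqref{eq:ds}. We will see that the short stars can do this on average, except in two configurations, which we call frames.

\begin{lemma}\label{lem:basic}
Every cover has the following properties.\\
(i) The union of $k$ of its stars cannot be dominated by fewer than $k$ vertices of $G$.\\
(ii) A single is adjacent to no root and to no vertex of $U$.\\
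(iii) No vertex is adjacent to two singles, or to a single and both vertices of a pair.\\
(iv) If $\{x,y\}$ is a pair, $x$ has a common neighbour with a single $u$, and $y$ has a common neighbour with a single $u'$, then $u=u'$.
\end{lemma}
\begin{proof}
If (i) fails, adding the centres of the other stars gives a dominating set of size less than $\gamma(G)$. If (ii) or (iii) fails, one vertex dominates two stars. If (iv) fails, two vertices dominate three stars.
\end{proof}

\begin{definition}
A \emph{frame} consists of a vertex $r$, its \emph{apex}, and one or two disjoint edges avoiding $r$, its \emph{bases}. The apex and the ends of the bases have degree~$4$, and they induce no edge besides the bases. There are two types (see Figure~\ref{fig}).
\begin{itemize}
\item \emph{Type I} has one base $xy$. We require $N(r)=\{w_1,w_2,w_3,w_4\}$, $N(x)\cap N(r)=\{w_1,w_2\}$ and $N(y)\cap N(r)=\{w_3,w_4\}$. We write $N(x)=\{y,w_1,w_2,t\}$, and we set $x_1=x_2=x$ and $y_1=y_2=y$.
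\item \emph{Type II} has two bases $x_1y_1$ and $x_2y_2$. Any two non-adjacent vertices among $r,x_1,y_1,x_2,y_2$ have a common neighbour that is adjacent to none of the other three. The common neighbours of $r$ with $x_1,x_2,y_1,y_2$ are called $w_1,w_2,w_3,w_4$, respectively.
\end{itemize}
A single of a cover $\cS$ is \emph{bad} if it is the apex of a frame whose bases are pairs of $\cS$. The number of bad singles is denoted by $b(\cS)$.
\end{definition}

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=0.9,v/.style={draw,circle,inner sep=1.5pt}]
\node[v,fill,label=above:$r$] (r) at (0,2.3) {};
\node[v,label=left:$w_1$] (a) at (-1.8,1.2) {};
\node[v,label=left:$w_2$] (b) at (-0.5,1.2) {};
\node[v,label=right:$w_3$] (c) at (0.5,1.2) {};
\node[v,label=right:$w_4$] (d) at (1.8,1.2) {};
\node[v,fill,label=left:$x$] (x) at (-1.1,0.1) {};
\node[v,fill,label=right:$y$] (y) at (1.1,0.1) {};
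\node[v,label=left:$t$] (t) at (-1.1,-1) {};
\draw (r)--(a)--(x)--(b)--(r)--(c)--(y)--(d)--(r) (t)--(x)--(y)--(1.1,-0.6);
\begin{scope}[xshift=7.5cm]
\node[v,fill,label=above:$r$] (R) at (0,2.3) {};
\node[v,label=left:$w_1$] (A) at (-2.4,1.2) {};
\node[v,label=left:$w_3$] (C) at (-0.8,1.2) {};
\node[v,label=right:$w_2$] (B) at (0.8,1.2) {};
\node[v,label=right:$w_4$] (D) at (2.4,1.2) {};
\node[v,fill,label=left:$x_1$] (x1) at (-2.4,0.1) {};
\node[v,fill,label=above right:$y_1$] (y1) at (-0.8,0.1) {};
\node[v,fill,label=above right:$x_2$] (x2) at (0.8,0.1) {};
\node[v,fill,label=right:$y_2$] (y2) at (2.4,0.1) {};
\node[v] (e1) at (-1.8,-1) {};
\node[v] (e2) at (-0.6,-1) {};
\node[v] (e3) at (0.6,-1) {};
\node[v] (e4) at (1.8,-1) {};
\draw (R)--(A)--(x1)--(y1)--(C)--(R)--(B)--(x2)--(y2)--(D)--(R);
\draw (x1)--(e1)--(x2)--(e3)--(y1)--(e4)--(y2)--(e2)--(x1);
\end{scope}
\end{tikzpicture}
\caption{Frames of types I and II. The black vertices have degree~$4$.}\label{fig}
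\end{figure}

The two ends of a base play symmetric roles, so a frame has several labellings. Every neighbour of the apex is adjacent to exactly one base vertex, and every base vertex has a common neighbour with the apex. Whether a single is bad depends only on the set of pairs. Together with Lemma~\ref{lem:basic}(iv), these facts give the following.

\begin{observation}\label{obs}
A pair is a base for at most one bad single. Hence, when a cover is modified, each new short star increases $b$ by at most one. A new single does not increase $b$ if one of its neighbours is adjacent to no pair vertex.
\end{observation}

Apart from Hall's theorem, the only external result we use is the Tutte--Berge formula.

\begin{theorem}[\cite{B58}]\label{thm:TB}
Let $\Gamma$ be a graph whose maximum matchings have $\nu$ edges. Then there is a set $T\subseteq V(\Gamma)$ such that $\Gamma-T$ has exactly $|V(\Gamma)|-2\nu+|T|$ components of odd order.
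\end{theorem}

\subsection{Extremal covers}

A cover is \emph{extremal} if it lexicographically maximizes the triple $(d-b,\ d,\ |\cT_1|)$. In particular, no modification of an extremal cover increases $d$ while increasing $b$ by at most one.

\begin{lemma}\label{lem:ext}
Every extremal cover has the following properties.\\
(i) No pair vertex is adjacent to a root.\\
(ii) Every root has at least two private leaves.\\
(iii) No edge joins two different pairs.\\
(iv) A neighbour of a single is adjacent to at most one pair vertex.\\
(v) Suppose that a root $r$ has exactly two private leaves $q,q'$. Then neither of them is adjacent to both a single and a pair vertex. Moreover, if $q$ and $q'$ have neighbours $p$ and $p'$ in $U$, respectively, then either $p=p'$ is a single or $\{p,p'\}$ is a pair.
\end{lemma}
\begin{proof}
We list the centre of each new star first, and we bound the change of $b$ by Observation~\ref{obs}.

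(i) Otherwise move that vertex to the star of the root. Its partner becomes a single, so $d$ increases by one and $b$ by at most one.

(ii) Otherwise all leaves but one can be moved to other large stars. This creates a pair, so $d$ increases by one and $b$ by at most one.

(iii) Let $\{x,y\}$ and $\{x',y'\}$ be pairs with $x$ adjacent to $x'$. Replacing them by $\{x',x,y'\}$ and $\{y\}$ preserves $d$ and increases $|\cT_1|$. So $y$ is bad in the new cover. Hence $x$ is adjacent to a vertex $p$ of a third pair $\{p,q\}$, where $q$ and $y$ have a common neighbour $w$. By the same argument for the edge $px$, the vertex $p$ has a neighbour $m$ in a pair other than $\{p,q\}$ and $\{x,y\}$. If $m=y'$, then $\{x,p\}$ dominates three pairs. If $m=x'$, then so does $\{w,x'\}$. Otherwise $\{w,x',m\}$ dominates four pairs. Each case contradicts Lemma~\ref{lem:basic}(i).

(iv) Let $w$ be adjacent to a single $u$ and to pair vertices $x,x'$, with partners $y,y'$. By Lemma~\ref{lem:basic}, the two pairs differ and $w$ is a leaf of a large star $X$. Remove $w$ from $X$, and replace the three short stars by $\{w,u,x,x'\}$, $\{y\}$ and $\{y'\}$. If $|X|\ge4$, then $d$ is unchanged, $|\cT_1|$ increases, and $y,y'$ are not bad by~(iii). If $|X|=3$, also move the root of $X$ to the star of $w$. Then $d$ increases by two and $b$ by at most one. Both cases contradict extremality.

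(v) After moving the other leaves of $r$ to other large stars, we may assume that its star is $\{r,q,q'\}$. Write $\bar v$ for the partner of a pair vertex $v$.

If $q$ is adjacent to a single $u$ and a pair vertex $m$, use the stars $\{q,u,m,r\}$, $\{\bar m\}$ and $\{q'\}$. By~(iii), $\bar m$ is not bad, so $d$ increases by one and $b$ by at most one. This proves the first assertion.

Now suppose that the second assertion fails. If one of $p,p'$ is a single, say $p$, then $p'\ne p$ and $\{q,p'\}$ dominates three stars. If $p=p'$ is a pair vertex, use $\{p,\bar p,q,q'\}$ and $\{r\}$; then $d$ increases by one and $b$ by at most one. If $p$ and $p'$ lie in different pairs, use $\{q,r,p\}$, $\{p',\bar p',q'\}$ and $\{\bar p\}$; then $d$ is unchanged, $|\cT_1|$ increases, and $\bar p$ is not bad. Each case is a contradiction.
\end{proof}

\subsection{Enlarging the short stars}

Fix an extremal cover $\cS$. By Lemmas~\ref{lem:basic} and~\ref{lem:ext}, every neighbour of a vertex of $U$, other than its partner, is a leaf. For each $v\in U$ we choose a \emph{list} $L(v)$ of leaves adjacent to $v$, of size~$4$ if $v$ is a single and of size~$3$ otherwise. Let $G_L$ be the subgraph formed by the edges of the pairs and the edges from each $v\in U$ to $L(v)$.

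\begin{lemma}\label{lem:lists}
The lists can be chosen so that a single is bad whenever it is the apex of a frame of $G_L$ whose bases are pairs.
\end{lemma}
\begin{proof}
Choose the lists to minimize the number of singles that are apexes of such frames of $G_L$, and let $u$ be one of them. It suffices to show that $u$ and its base vertices have degree~$4$ in $G$. Each element of $L(u)$ lies in the list of a pair vertex. By Lemma~\ref{lem:ext}(iv), the two lists of any pair meet $L(u)$ in equally many elements.

Suppose that a base vertex $v$ has degree at least~$5$. In $L(v)$, replace an element of $L(u)$ by an unused leaf adjacent to $v$. The removed element is now in the list of no pair vertex, so $u$ is no longer an apex. By Lemma~\ref{lem:basic}(iv), no other single becomes one. This contradicts the choice of the lists.

Suppose that $u$ has a neighbour $w\notin L(u)$. Some base vertex $v$ is not adjacent to $w$. In $L(u)$, replace an element of $L(v)$ by $w$. The lists of $v$ and its partner now meet $L(u)$ unequally, and we get the same contradiction.
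\end{proof}

Fix such lists. A single $u$ is \emph{split} if $L(u)$ consists of two elements of $L(y)$ and two elements of $L(y')$, where $y$ and $y'$ lie in different pairs. We call these two pairs \emph{safe}, and $y,y'$ their \emph{near} vertices. By Lemma~\ref{lem:basic}(iii)--(iv) and Lemma~\ref{lem:ext}(iv), a safe pair determines its split single and its near vertex, and a split single determines its two safe pairs.

An \emph{allocation} selects a centre in each short star and gives the star a subset of the list of that centre, these subsets being pairwise disjoint. A short star is \emph{idle} if it receives nothing and is not a safe pair. The \emph{value} of a short star $X$ that receives $j$ vertices is $-1$ if $X$ is idle, and $\max\{|X|+j-3,0\}$ otherwise. Thus a single has value $j-1$ if $j\le1$, and $j-2$ if $j\ge2$. A pair has value at least $j-1$, and a safe pair has value at least~$0$.

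\begin{lemma}\label{lem:alloc}
There is an allocation of total value at least $d(\cS)-b(\cS)$ in which every split single receives its whole list.
\end{lemma}
\begin{proof}
We proceed in four steps.

\step{Step 1: Reducing to a matching problem.} Let $k$ be the number of split singles. Give each of them its list, for a value of $2k$. For each split single, delete from $U$ the single, one of its safe pairs, and the near vertex of the other. These four vertices can be dominated by two vertices.

Next, as long as some leaf lies in the lists of at least three remaining vertices, call it a \emph{hub} and delete all remaining vertices whose lists contain it. (Removing elements of large degree and finishing with a matching is a standard device for hypergraph transversals; see~\cite{CM92}.) By Lemmas~\ref{lem:basic}(iii) and~\ref{lem:ext}(iv), no hub lies in the list of a single.

Let $H$ be the set of hubs and $W$ the set of remaining vertices. Define a graph $\Gamma$ on $W$ by joining two vertices if they are partners or if their lists meet. Let $\nu$ be its matching number. The ends of an edge of $\Gamma$ can be dominated by one vertex of $G$, so Lemma~\ref{lem:basic}(i) gives $|\cT_1|+|\cT_2|\le 2k+|H|+|W|-\nu$. Also $|U|\ge4k+3|H|+|W|$. Therefore
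\begin{equation}\label{eq:d}
d(\cS)=3(|\cT_1|+|\cT_2|)-|U|\le 2k+2|W|-3\nu.
\end{equation}
Let $T\subseteq W$ be given by Theorem~\ref{thm:TB}.

\step{Step 2: A random allocation in each component.} Let $K$ be a component of $\Gamma-T$. Say that it consists of $a$ singles, $p$ pairs (called \emph{full}), and $h$ pair vertices whose partners are outside $K$ (called \emph{halves}). The \emph{elements} of $K$ are the members of the lists of its vertices. Each of them lies in one or two lists of $K$; call it \emph{lone} in the first case. An element of $K$ is not a hub, is not in the list of a split single, and is not an element of another component.

Take all singles and halves of $K$ as centres, and choose the centre of each full pair uniformly and independently. Give each element that lies in the list of one of these centres to such a centre, preferring a pair vertex to a single. Let $M$ be the number of elements given, and $e$ the number of singles of $K$ receiving at most one. The stars meeting $K$ have total value at least the integer
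\[
\sigma=M-2a-h-p+e.
\]

We estimate $\xi=8\left(\mathbb E[\sigma]-\frac{|K|}2\right)$. An element contributes $8$ to $8\,\mathbb E[M]$ if it is in the list of a single or a half, or in both lists of a full pair. Otherwise it contributes $4$ if it is lone and $6$ if it is not. From this contribution, pass $4$ to each single or half, and $3$ to each vertex of a full pair, whose list contains the element. The remainder is:
\begin{itemize}
\item $4$ for a lone element of a single or a half;
\item $2$ for an element shared by the two vertices of a full pair;
\item $1$ for an element of a vertex of a full pair that is lone or is shared with a single or a half;
\item $0$ otherwise.
\end{itemize}
Apart from the remainders and the term $e$, a full pair contributes $18-8-8=2$ to $\xi$, a half contributes $12-8-4=0$, and a single contributes $16-16-4=-4$.

For a single $u\in K$, let $m_u$ be the number of elements it shares with full pairs, $o_u$ the number of its lone elements, and $\pi_u$ the probability that it receives at most one element. Let $\rho\ge 0$ be the total remainder of the elements that are in the list of no single. Then
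\[
\xi=2p+\rho+\sum_u g_u,\qquad\text{where } g_u=m_u+4o_u+8\pi_u-4.
\]
If $o_u=0$, the number of elements received by $u$ is distributed symmetrically about $m_u/2$, as we see by reversing all choices. This gives the following facts.
\begin{itemize}
\item[(a)] If $m_u\le3$, then $o_u\ge1$ or $\pi_u\ge\frac12$, so $g_u\ge m_u$.
\item[(b)] If $m_u=0$, then $u$ receives exactly $o_u$ elements. So $g_u\ge4$, with equality only if $o_u\in\{0,2\}$.
\item[(c)] If $m_u=4$, then $g_u=8\pi_u\ge0$. In the case of equality $u$ always receives two elements, so the two lists of each full pair meet $L(u)$ equally.
\end{itemize}
In particular $\xi\ge0$, so some outcome has $\sigma\ge\lceil |K|/2\rceil$.

\step{Step 3: Gaining one unit in the odd components.} Suppose that $|K|$ is odd and that $K$ contains no bad single. Call $K$ \emph{poor} if no outcome has $\sigma\ge\frac{|K|+3}2$. Let $K$ be poor. Then $\xi\le4$, and so $p\le2$. By Lemma~\ref{lem:lists}, no single of $K$ shares two elements with each vertex of a pair.

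Suppose that $p=1$. If no single has $m_u=4$, then each of the six list entries of the full pair contributes at least $1$ to $\rho+\sum g_u$. If some single has $m_u=4$, then $g_u>0$ by~(c), and the other two entries still contribute at least $1$ each. In both cases $\xi>4$, a contradiction.

Suppose that $p=2$. Then $\rho=0$ and all $g_u=0$. So every single of $K$ shares one element with each of the four vertices of the full pairs, and no half shares an element with a full pair. Since $K$ is connected, it has no halves. By parity and Lemma~\ref{lem:basic}(iv), it has exactly one single. As $\rho=0$, each pair vertex shares its other two elements with vertices of the other pair. By Lemma~\ref{lem:lists}, this is not a frame of type~II of $G_L$. Hence the pairs can be labelled $\{x_1,y_1\}$ and $\{x_2,y_2\}$ so that $x_1,x_2$ share two elements and $y_1,y_2$ share two elements. The centres $x_1,y_2$ give $M=8$ and $\sigma\ge4$, a contradiction.

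Thus $p=0$, and the unique outcome has $\sigma=\frac{|K|+1}2$, so $\xi=4$. A component of order~$1$ has $\xi=12$, so $|K|\ge3$. By~(b), $K$ has at most one single. To \emph{release} a half with no lone element means to give each of its elements to the other vertex of $K$ whose list contains it. This leaves $M$ unchanged. We select a \emph{spare edge} of $K$, containing at least one half, such that any one of its halves can be released without decreasing~$\sigma$.
\begin{itemize}
\item Suppose that $K$ has no single. Then it has exactly one lone element. The vertices not owning this element have at least six list entries, at most two of which are shared with its owner. So two of these vertices are adjacent, and we take that edge.
\item Suppose that $K$ has a single $u$. Then no half has a lone element, and $o_u\in\{0,2\}$. If $o_u=2$, take any edge at $u$. If $o_u=0$, then some half $x$ shares exactly one element with $u$, since $u$ is not split. Take the edge $ux$; after $x$ is released, $u$ receives only one element.
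\end{itemize}

\step{Step 4: Distributing the hubs and counting.} In each component, fix an outcome maximizing~$\sigma$. We grant an allowance of $1$ to each vertex of $T$. This pays for the stars that meet $T$ but no component, which receive nothing.

Consider a poor component. If a half on its spare edge has its partner in $T$, the allowance of that partner supplies the missing unit. Otherwise, if a half on its spare edge belongs to a safe pair, release this half. Its pair has value $0$ but is counted as $-1$ in $\sigma$, which again supplies the unit. In the remaining case, the partner of each half on the spare edge was deleted because of a hub, and we call the edge a \emph{demand}. Each non-safe pair with both vertices deleted is also a \emph{demand}.

Join each demand to the hubs that lie in the lists of the deleted vertices of its pairs. Take $i$ demands that are pairs and $j$ demands that are edges. They involve $i+2j$ distinct short stars. These stars are dominated by the hubs joined to the demands, together with one vertex for each of the $j$ edges. By Lemma~\ref{lem:basic}(i), there are at least $i+j$ such hubs. So Hall's theorem assigns distinct hubs to all demands.

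For each demand, take a deleted vertex of one of its pairs whose list contains the assigned hub. Release its partner if that partner is a half. Make the deleted vertex the centre of its pair and give it the hub. This pair now has value $0$. Hence every pair disjoint from $W$ has value at least $0$, and every poor component has gained its missing unit.

At most $b(\cS)$ components contain a bad single. The total value is therefore at least
\[
2k+\frac{|W|-|T|}2+\frac32\bigl(|W|-2\nu+|T|\bigr)-|T|-b(\cS)=2k+2|W|-3\nu-b(\cS),
\]
and the lemma follows from~\eqref{eq:d}.
\end{proof}

\subsection{The main theorem}

It remains to control the bad singles that are created when the large stars lose leaves.

\begin{theorem}\label{thm:main}
Let $G$ be a graph of order $n$ and minimum degree at least~$4$. Then $\gamma(G)\le\frac n3$.
\end{theorem}
\begin{proof}
Suppose that $3\gamma(G)>n$. Give each single $u$ of a cover a \emph{weight}, using the first rule that applies:
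\begin{itemize}
\item weight $3$ if some root $r$ with $N(r)=N(u)$ is the apex of a frame of type~II, or of a frame of type~I in which $x$ is a root and $t$ is adjacent to a pair vertex;
\item weight $2$ if $u$ has degree at least~$5$;
\item weight $1$ if there is a frame of type~I in which $r$ and $x$ are roots and $u$ is adjacent to $w_3$, $w_4$ and $t$;
\item weight $0$ otherwise.
\end{itemize}
Every root mentioned in these rules has a common neighbour with $u$.

Let $\cS$ be an extremal cover of minimum total weight. Unless another cover is named, the words single, pair, root and leaf refer to $\cS$. Take an allocation as in Lemma~\ref{lem:alloc}, and let $z$ be the number of idle stars. In each safe pair that receives nothing, let the near vertex be the centre. Moving the allocated leaves to the stars that receive them produces a cover $\cS'$.

Let $D$ be the set of centres of $\cS'$. It is also a set of centres for $\cS$. So if we remove some vertices from $D$, only vertices in their stars of $\cS$ can become undominated.

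By~\eqref{eq:ds} and Lemma~\ref{lem:alloc},
\[
d(\cS')>s(\cS')\ge d(\cS)-b(\cS)+z.
\]
Since $\cS$ is extremal, $b(\cS')>z$. By Observation~\ref{obs}, $\cS'$ has a bad single $r$, with a frame $F$ witnessing this, such that neither $r$ nor any base of $F$ is an idle star. In particular, $r$ is a root that has lost all its leaves.

\begin{claim}\label{cl:two}
If a single $u$ has a common neighbour with $r$, then at least two leaves of $r$ are not dominated by $D\setminus\{u,r\}$, and these were given to $u$.
\end{claim}
Besides $u$ and $r$, only leaves of $r$ can be undominated. Each leaf of $r$ was given to an adjacent centre, so an undominated one was given to $u$. If there were at most one such leaf, we could replace $u,r$ in $D$ by that leaf, or by any common neighbour if there is none. This proves Claim~\ref{cl:two}.

\begin{claim}\label{cl:base}
Each base of $F$ consists of a root and its only remaining leaf.
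\end{claim}
By Claim~\ref{cl:two}, a base is not a single together with one received leaf. So it suffices to exclude a safe pair $\{x,y\}$ that received nothing. Let $y$ be its near vertex and $u$ its split single.

The neighbours of $r$ that are adjacent to the centre of a base are dominated by $D\setminus\{u,r\}$. Those adjacent to $x$ are not in $L(u)$, by Lemma~\ref{lem:ext}(iv). At most one neighbour of $r$ remains, so by Claim~\ref{cl:two}, $u$ and $r$ have no common neighbour. Hence all leaves of $r$ were given to centres other than $u$ and $y$. We can now replace $u,r,y$ in $D$ by a common neighbour of $u,y$ and a common neighbour of $r,x$. This contradiction proves Claim~\ref{cl:base}.

\medskip
Label $F$ so that $x_1,x_2$ are roots. As $r$ is a single of $\cS'$, no $w_i$ is a root. By Lemma~\ref{lem:ext}(ii), the private leaves of $r$ are exactly $w_3,w_4$; and if $F$ has type~I, those of $x$ are exactly $y,t$. Both $w_3$ and $w_4$ were given to centres in $U$. By Lemma~\ref{lem:ext}(v), they were given to the same single, which we call $u$.

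Let $C$ be the $4$-cycle $u-w_3-r-w_4-u$. For $v\in C$, define a cover $\cS_v$ from $\cS$ as follows. For $i=1,2$, if $w_i$ is a leaf of $r$, move it to the star of $x_i$. Then repartition $C$ into the single $v$ and a star centred at the opposite vertex.

\begin{claim}\label{cl:cycle}
Each $\cS_v$ is extremal, and the weight of $v$ in $\cS_v$ is at least the weight of $u$ in $\cS$. Moreover, $u$ has degree~$4$.
\end{claim}
These four covers have the same pairs as $\cS$, and the same singles outside $C$. By Lemma~\ref{lem:basic} applied to them, no vertex of $C$ is adjacent to a pair vertex or has a common neighbour with a single outside $C$. The first fact shows that $v$ is not bad, so $\cS_v$ is extremal. The second shows that no single outside $C$ gains weight, since the only new root lies on $C$. The weight inequality now follows from the choice of $\cS$.

In $\cS_r$, the only root adjacent to $w_3$ is $u$. So if $u$ had degree at least~$5$, then $r$ would have weight at most $1$ in $\cS_r$, while $u$ has weight~$2$ in $\cS$. This proves Claim~\ref{cl:cycle}.

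\medskip
Let $Z$ be the set of vertices outside $C\cup\{x_1,x_2,y_1,y_2\}$ that are not dominated by $D\setminus\{u,r,x_1,x_2\}$. Each of them is a leaf of $r$, $x_1$ or $x_2$ that was given away, necessarily to $u$. So $Z\subseteq N(u)\setminus\{w_3,w_4\}$, $|Z|\le2$, and each vertex of $Z$ is adjacent to $x_1$ or $x_2$. We distinguish three cases.

\step{Case a: $N(u)=N(r)$.} We first check that $u$ has weight~$3$. This is clear if $F$ has type~II. If $F$ has type~I, then $t$ was given to a centre $m\in U$, and $m\neq u$ since $t\notin N(r)$. If $m$ were a single, then $\{t,w_3,r\}$ would dominate the four stars of $m,u,x,r$. So $m$ is a pair vertex, as required.

By Claim~\ref{cl:cycle}, $w_4$ has weight~$3$ in $\cS_{w_4}$. The only root of that cover adjacent to $u$ is $w_3$. So $N(w_3)=N(w_4)$, which forces $F$ to have type~I, and $w_3$ is the apex of a frame $F'$ as in the first rule. The base vertex of $F'$ adjacent to $u$ cannot be $w_4$, which has four common neighbours with the apex. So we may assume that it is $w_1$. As $w_1$ is also adjacent to $r$, the frame $F'$ has type~I. Since $w_1$ is not a root, the other base vertex is a root. It is adjacent to $y$, so it is $x$. The second common neighbour of $x$ and $w_3$ is therefore $w_2$ or $t$.

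If it is $w_2$, then $\{w_2,x\}$ dominates the three stars of $u,r,x$, a contradiction. So it is $t$, and the first rule for $F'$ says that $w_2$ is adjacent to a pair vertex $m'$. The stars of $u,r,x$ are contained in $C\cup\{x,y,t,w_1,w_2\}$. If $\{m,m'\}$ is a pair, then $\{t,w_2,x\}$ dominates these three stars and that pair. Otherwise $\{w_1,y,m,m'\}$ dominates these three stars and the $|\{m,m'\}|$ pairs containing $m$ or $m'$. Both contradict Lemma~\ref{lem:basic}(i).

\step{Case b: $F$ has type I and $u$ is adjacent to $t$.} In $\cS_r$, the roots adjacent to $t$ are $u$ and $x$. So at least two of $y,w_1,w_2$ are private leaves of $x$ in $\cS_r$.

We show that $t$ is the only common neighbour of $u$ and $x$. If $u$ is adjacent to $y$, then $Z\subseteq\{t\}$, and we can replace $r,x$ in $D$ by $w_1$, a contradiction. Suppose that $u$ is adjacent to $w_1$; the case of $w_2$ is symmetric. Then the private leaves of $x$ in $\cS_r$ are exactly $y$ and $w_2$. Hence $w_2$ is a leaf of $r$ or $x$ in $\cS$, and so it was given to a centre in $U\setminus\{u\}$. But $w_2$ is adjacent to the single $r$ of $\cS_r$. This contradicts Lemma~\ref{lem:basic}(iii) or Lemma~\ref{lem:ext}(v) for $\cS_r$.

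Now $u$ has positive weight in $\cS$, so $r$ has positive weight in $\cS_r$. This weight is~$1$, because $r$ has degree~$4$ and $N(r)\ne N(u)$. Let $r'$ and $x'$ be the two roots of $\cS_r$ in a frame witnessing this, with $r'$ the apex. Then $r'$ is adjacent to two of the $w_i$. If one of these is $w_3$ or $w_4$, then $r'=u$. Otherwise $r'=x$, as one of $w_1,w_2$ is a private leaf of $x$ in $\cS_r$. In both cases $t$ is a neighbour of $r'$ that is not adjacent to $r$, so $t$ is adjacent to $x'$. Thus $\{r',x'\}=\{u,x\}$. But $r'$ and $x'$ have two common neighbours, a contradiction.

\step{Case c: neither of the above holds.} Then $Z$ contains at most one of $w_1,w_2$. Let $w$ be that vertex, or let $w=w_3$ if there is none. Replace $u,r,x_1,x_2$ in $D$ by $w,y_1,y_2$. The resulting set is smaller than $D$. If $F$ has type~I, it is dominating, because $t\notin Z$. So $F$ has type~II, and the only vertex that can be undominated is the common neighbour of $x_1$ and $x_2$. This vertex must therefore lie in $Z$. Since $|Z|\le2$, one of $x_1,x_2$ dominates $Z$, say $x_2$. Replacing $u,r,x_1$ in $D$ by $w_4,y_1$ now gives a dominating set smaller than $D$. This contradiction completes the proof.
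\end{proof}

\section{Constructions}\label{sec:cons}

The bound of Theorem~\ref{thm:main} cannot be lowered, even for regular graphs. The first example below was pointed out in~\cite{B21}, and the second is also well known. The \emph{rook's graph} $K_3\,\square\,K_3$ has the cells of a $3\times3$ array as vertices, two cells being adjacent if they share a row or a column.

\begin{proposition}\label{prop:tight}
Every disjoint union $G$ of copies of $K_{2,2,2}$ and $K_3\,\square\,K_3$ is $4$-regular and has $\gamma(G)=\frac n3$.
\end{proposition}
\begin{proof}
No vertex dominates $K_{2,2,2}$. Any two cells of the array miss some row and some column, and so they do not dominate the cell where these meet. Hence $\gamma(G)\ge\frac n3$, and Theorem~\ref{thm:main} gives equality.
\end{proof}

For large connected graphs, the rook's graph gives the following lower bound.

\begin{proposition}\label{prop:conn}
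For every $k\ge4$, there is a connected graph $G$ of order $n=10k+1$ and minimum degree~$4$ with $\gamma(G)=\frac3{10}(n-1)$.
\end{proposition}
\begin{proof}
Take $k$ rook's graphs. Add to each a vertex adjacent to its first row, and join these $k$ vertices to one further vertex. In each copy, choose the added vertex and one cell from each of the other two rows. This gives a dominating set of size $3k$. Conversely, the cells of a copy can be dominated only by the ten vertices of that copy. Two of these vertices cover at most two rows and two columns, so three are needed.
\end{proof}

\section{Conclusion}\label{sec:conclu}

We have shown that the largest value of $\gamma(G)/n$ for graphs of minimum degree at least~$4$ is $\frac13$. The extremal graphs of Proposition~\ref{prop:tight} have small components, and we do not know whether infinitely many connected graphs attain the bound. By Theorem~\ref{thm:main} and Proposition~\ref{prop:conn}, the best asymptotic ratio for connected graphs lies between $\frac3{10}$ and $\frac13$.

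It would also be interesting to know whether every graph of minimum degree at least~$4$ can be partitioned into stars of order at least~$3$. This would strengthen Theorem~\ref{thm:main}. Our proof does not give it, since it compares only the total deficit with the total surplus.

\end{document}
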